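\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\lam}{\lambda_{\mathrm{eff}}}
\newcommand{\blam}{\overline{\lambda}_{\mathrm{eff}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{frontmatter}

\title{Cosmological screening length beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canay and Eingorn have proposed a Helmholtz equation, with an effective screening length, for the gravitational potential of the $\Lambda$CDM Universe. Its derivation is linear in the metric corrections and assumes the time dependence of the growing mode. In this paper we remove both restrictions. We slice spacetime so that every volume element expands at the rate of the Friedmann model of the same age and size. The lapse then obeys an exact Helmholtz equation for any matter content, velocities and field strength, and its screening length is given by the Canay--Eingorn formula evaluated in the local Friedmann model. We prove that this slicing exists for a short time in arbitrarily strong fields, under an expansion and an energy condition, and for as long as the field stays weak, nonlinear density contrasts included. In the latter case the flat-space Yukawa integral of the exact source reproduces the potential with relative error $O(\epsilon\ln(1/\epsilon))$, where $\epsilon$ is the size of the metric corrections, in a periodic box of any size.
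\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{Sec1}

General Relativity reduces to Newtonian gravity for slow bodies and weak fields well inside the cosmological horizon \cite{Peebles}. Surveys and simulations now approach the horizon itself, where the Poisson equation needs a relativistic replacement. One of the simplest candidates is a Helmholtz equation. Eingorn \cite{Eingorn} obtained one from the dependence of the energy density of discrete masses on the metric. Hahn and Paranjape \cite{Hahn} obtained another from the slow evolution of the potential. Canay and Eingorn \cite{Duel} merged the two into
\be{CE}
\triangle\Phi-\frac{a^2}{\blam^2}\Phi=\frac{\kappa}{2a}\delta\rho\, ,\qquad
\blam^2=\frac{a^2H}{3}\int_0^a\frac{da}{a^3H^3}\, ,
\ee
and argued that this equation is suitable at all scales. Here $a(t)$ and $H=\dot a/a$ are the scale factor and Hubble parameter of the flat background, $\triangle$ is the flat Laplacian, and $\delta\rho=\rho-\overline\rho$ is the fluctuation of the rest mass per unit coordinate volume. We set $c=1$ and $\kappa=8\pi G_N$.

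The effective length has since been generalized to curved backgrounds \cite{Curved}, and the screening approach has been tested in simulations \cite{Code,Suppression}. The scheme of \cite{Eingorn} is also known at second order \cite{Second}. These results are perturbative in the metric, as are the Newtonian motion gauges \cite{Fidler} and the weak-field code \textit{gevolution} \cite{Gev}. Eq.~\rf{CE} rests, in addition, on an ansatz from linear theory. Beyond perturbation theory, it is classical that prescribing the mean curvature of the slices gives an elliptic equation for the lapse \cite{Smarr,Gourgoulhon}. Constant mean curvature is used in this way in cosmological simulations \cite{Gramses}, but it does not lead to $\blam$.

Two questions therefore arise. Is Eq.~\rf{CE} the linearization of an exact law with the same screening length? If so, can the error of the Yukawa solution be bounded once structures are nonlinear? We answer both in the affirmative. We borrow from \cite{Fidler} the idea of adapting the gauge to a simple $N$-body scheme, and from the spherical collapse model \cite{Peebles,Bernardeau} the relation between size and expansion rate. To our knowledge, the use of this relation as a slicing condition, the resulting exact equation and the existence results are new.

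In Section~\ref{Sec2} we recall the origin of Eq.~\rf{CE} and define its screening length nonperturbatively. Section~\ref{Sec3} contains the exact Helmholtz equation, and Section~\ref{Sec4} proves that the required slicing exists. In Section~\ref{Sec5} we return to weak fields and bound the error of the Yukawa solution. Section~\ref{Sec6} summarizes the results and their limits.

\section{Screening length in a family of Friedmann models}
\label{Sec2}

For dust and a cosmological constant, the linearized time-time Einstein equation in the Poisson gauge reads \cite{Eingorn,Duel}
\be{Poisson}
\triangle\Phi-3a^2H\left(\dot\Phi+H\Phi\right)+3a^2\dot H\,\Phi=\frac{\kappa}{2a}\delta\rho\, .
\ee
The growing mode is $\Phi\propto D/a$, where $D=H\int_0^a da/(aH)^3$ is the growth factor \cite{Heath}. With $f\equiv d\ln D/d\ln a$, its substitution gives Eq.~\rf{CE} and
\be{sum}
\blam^{-2}=-3\dot H+3fH^2\, .
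\ee
The two terms are the inverse squared lengths of \cite{Eingorn} and \cite{Hahn}, respectively. For the decaying mode $\Phi\propto H/a$, however, the second and third terms of Eq.~\rf{Poisson} cancel, and there is no screening at all. Thus no choice of length makes Eq.~\rf{CE} valid for all solutions in the Poisson gauge, even at linear order. An exact version requires other slices.

To construct them, let $\Lambda=3H_\Lambda^2>0$ and define
\be{ref}
\overline\varepsilon(b)=\frac{\overline\rho}{b^3}+\frac{\overline\rho_r}{b^4}\, ,\qquad
\overline\mu(b)=\frac{\overline\rho}{b^3}+\frac{2\overline\rho_r}{b^4}\, ,\qquad
U(b)=\frac{b^2}{6}\left[\kappa\overline\varepsilon(b)+\Lambda\right] .
\ee
Here $\overline\rho>0$, the constant $\overline\rho_r\geqslant0$ allows for radiation, and $\overline\mu=\overline\varepsilon+3\overline p$. Let $B(t;E)$ solve the Friedmann equations with spatial curvature $-2E$ and the big bang at $t=0$:
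\be{Fr}
\dot B^2=2E+2U(B)\, ,\qquad \ddot B=F(B)\equiv\frac{dU}{dB}=\frac B3\left[\Lambda-\frac\kappa2\overline\mu(B)\right] .
\ee
The flat background is $a(t)=B(t;0)$. Both $F$ and $F/B$ have positive derivatives. Let us show that exactly one of these models has a given size at a given age.

During expansion $t=\int_0^B dx\,[2E+2U(x)]^{-1/2}$. Hence $y\equiv\partial B/\partial E$ equals
\be{y}
y=\dot B\int_0^B\frac{dx}{[2E+2U(x)]^{3/2}}\, .
\ee
At all times, differentiating Eqs.~\rf{Fr} in $E$ and putting $W\equiv B\dot y-\dot By$ gives
\be{W}
\dot B\dot y-Fy=1\, ,\qquad \dot W=B^2y\,\frac{d}{dB}\frac FB\, ,\qquad \frac{d}{dt}\frac yB=\frac{W}{B^2}\, .
\ee
As $t\to0$ we have $\dot B\to\infty$ and $0<y\leqslant B/\dot B^2$. So $Fy=O(1)$, $\dot y=O(1/\dot B)$ and $W\to0$. As long as $y>0$, therefore, $W$ is positive and $y/B$ increases. It follows that $y>0$ and $W>0$ throughout the life of the model, including any collapse.

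If $E_2>E_1$, the difference $B(t;E_2)-B(t;E_1)$ starts from zero, is positive at early times, and is convex while positive. It stays positive, so the lifetime is nondecreasing in $E$. A finite lifetime is twice the turnaround time, depends continuously on $E$, and tends to zero as $E\to-\infty$. The models alive at time $t$ thus form a half-line $E>E_-$. As $E\downarrow E_-$ their final singularity approaches $t$, so $B\to0$ and $\dot B/B\to-\infty$. As $E\to\infty$, rescaling $x$ by $\sqrt{2E}$ in the integral for $t$ gives $B/\sqrt{2E}\to\sinh(H_\Lambda t)/H_\Lambda$ and $\dot B/B\to H_\Lambda\coth(H_\Lambda t)$.

Since $y>0$, the equation $B(t;E)=b$ has a unique smooth solution $E(t,b)$ for all $t,b>0$. We denote the Hubble parameter of this model by
\be{h}
h(t,b)\equiv\left.\dot B/B\right|_{E=E(t,b)}\, .
\ee
With subscripts for partial derivatives, Eqs.~\rf{Fr} and \rf{W} give
\be{Euler}
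h_t+bhh_b+h^2=\frac{F(b)}{b}\, ,\qquad h_b=\frac{W}{b^2y}>0\, ,\qquad h_t=-\frac{1}{by}<0\, .
\ee
In particular, $h(t,\cdot)$ maps $(0,\infty)$ one-to-one onto $(-\infty,H_\Lambda\coth(H_\Lambda t))$.

We now define the local screening length by
\be{lam}
\frac{1}{\lam^2(t,b)}\equiv-3\,\frac{\partial h}{\partial t}\bigg|_{b}\, ,\qquad\text{that is,}\qquad \lam^2=\frac{by}{3}\, .
\ee
It is finite and positive for all $t$ and $b$. For an expanding model with Hubble parameter $H_E(x)=\sqrt{2E+2U(x)}/x$, Eq.~\rf{y} turns it into
\be{lamint}
\lam^2=\frac{b^2H_E(b)}{3}\int_0^b\frac{dx}{x^3H_E^3(x)}\, .
\ee
This is the formula \rf{CE}, evaluated in the local model. On the background, $y=aD$, $ah_b=fH$ and $\lam^2=\blam^2=a^2D/3$. The addition rule \rf{sum} is then the chain rule $\dot H=h_t+aHh_b$. We will also need the combination
\be{V0}
V_0\equiv\frac{1}{\lam^2}-\frac\kappa2\overline\mu(b)=3h^2-\Lambda+3bhh_b\, ,
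\ee
which is positive whenever $h\geqslant H_\Lambda$.

The following uniformity property will let us reach the infinite future. \textit{Fix $t_0>0$ and put $s=a^2[h(t,b)-H]$. For some $s_0>0$, the quantities $b/a$, $a^2/\lam^2$ and $a^2V_0$ are smooth positive functions of $(1/a,s)$ on the closed rectangle $0\leqslant1/a\leqslant1/a(t_0)$, $|s|\leqslant s_0$.}

Indeed, for small $|E|$ the ratio
\[
\frac yB=H_E(B)\int_{1/B}^\infty\frac{\xi\,d\xi}{H_E^3(1/\xi)}\equiv\mathcal D(E,1/B)
\]
is smooth and positive up to and including $1/B=0$. The function $q=\ln(B/a)$ solves $\partial_Eq=\mathcal D(E,e^{-q}/a)$ with $q|_{E=0}=0$, so it is smooth in $(1/a,E)$. So are $\lam^2/a^2=e^{2q}\mathcal D/3$ and
\[
s=\frac{2Ee^{-2q}+\kappa a^2\left[\overline\varepsilon(ae^q)-\overline\varepsilon(a)\right]/3}{h+H}\, .
\]
At $E=0$, the derivative $\partial_Es$ equals $W>0$ for finite $t$ and $1/H_\Lambda$ for $1/a=0$. By compactness we may use $s$ in place of $E$. Finally, at $s=0$ the function $a^2V_0$ is positive for finite $t$ by Eq.~\rf{V0}, and equals $a^2/\lam^2>0$ at $1/a=0$. This proves the property.

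\section{Screening length in full General Relativity}
\label{Sec3}

Consider any solution of the Einstein equations and any spacelike slicing of it. In coordinates carried along the normals to the slices,
\be{metric}
ds^2=N^2dt^2-\gamma_{\alpha\beta}dx^\alpha dx^\beta\, ,\qquad
K_{\alpha\beta}\equiv\frac{\partial_t\gamma_{\alpha\beta}}{2N}=\sH\gamma_{\alpha\beta}+\sigma_{\alpha\beta}\, ,
\ee
where $\sH$ is the local expansion rate and $\sigma_{\alpha\beta}$ is the trace-free shear. A free particle has the Hamiltonian $N(m^2+\gamma^{\alpha\beta}p_\alpha p_\beta)^{1/2}$, so $\Phi\equiv N-1$ plays the role of the gravitational potential.

Let $\mu=\varepsilon+3p$ be the energy density plus the trace of the stress, both measured by the normal observers. The Raychaudhuri equation for these observers is \cite{Gourgoulhon}
\be{Ray}
\triangle_\gamma N=3\partial_t\sH+N\left(3\sH^2+\sigma^2+\frac\kappa2\mu-\Lambda\right) ,
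\ee
where $\sigma^2=\sigma_{\alpha\beta}\sigma^{\alpha\beta}$ and $\triangle_\gamma$ is the Laplacian of the slice. Given a time-independent volume element $\varpi(x)d^3x$, we introduce the local scale factor
\be{b}
b\equiv\left(\sqrt\gamma/\varpi\right)^{1/3}\, ,\qquad \partial_tb=N\sH b\, .
\ee
Locally one can set $\varpi=1$ by relabelling the spatial coordinates. We call the slicing \textit{screened} if, for some $\varpi$,
\be{gauge}
\sH=h(t,b)\, .
\ee

In a screened slicing $\partial_t\sH=h_t+Nbhh_b$. By Eqs.~\rf{Euler} and \rf{lam},
\[
3\partial_t\sH+3N\sH^2=3h_t+3N\left(\frac Fb-h_t\right)=\frac{N-1}{\lam^2}+N\left[\Lambda-\frac\kappa2\overline\mu(b)\right] .
\]
Inserting this into Eq.~\rf{Ray}, we obtain our main equation:
\be{main}
\boxed{\ \triangle_\gamma\Phi-\frac{\Phi}{\lam^2(t,b)}=N\cS\, ,\qquad \cS\equiv\frac\kappa2\left[\mu-\overline\mu(b)\right]+\sigma^2\, .\ }
\ee
Nothing has been assumed about the field strength, the matter content or the time dependence of $\Phi$. The momentum density, which produced the velocity-dependent source of \cite{Eingorn}, does not appear. Each curved model \rf{Fr} is itself screened, with $\Phi=\cS=0$, so open and closed backgrounds need no separate treatment.

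Could another function $\tilde h(t,b)$ in Eq.~\rf{gauge} do equally well? The same calculation would give Eq.~\rf{main} with $-3\tilde h_t$ in place of $\lam^{-2}$ and with the extra source
\[
3N\left(\tilde h_t+b\tilde h\tilde h_b+\tilde h^2-F/b\right) .
\]
This source acts even where $\mu=\overline\mu(b)$ and $\sigma_{\alpha\beta}=0$. It vanishes identically if and only if all solutions of $\dot b=b\tilde h$ obey $\ddot b=F(b)$. If they also start from $b=0$ at $t=0$, they are the models \rf{Fr}, and $\tilde h=h$. A common bang time is the nonlinear counterpart of discarding the decaying mode \cite{Silk}. Among slicings of the form \rf{gauge}, these two requirements single out $\lam$. They concern the reference models and place no restriction on the actual spacetime.

The exponential cutoff also survives in the exact theory, as Agmon's weight method \cite{Agmon} shows. On a compact slice without boundary, let $d$ be the distance from a chosen closed set in the metric $\gamma_{\alpha\beta}/\lam^2$, so that $|\nabla d|\leqslant1/\lam$. Take $0\leqslant\theta<1$, multiply Eq.~\rf{main} by $e^{2\theta d}\Phi$ and integrate by parts:
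\[
\int\left[\left|\nabla\left(e^{\theta d}\Phi\right)\right|^2+\left(\lam^{-2}-\theta^2|\nabla d|^2\right)e^{2\theta d}\Phi^2\right]d\mathcal V=-\int e^{2\theta d}\Phi N\cS\,d\mathcal V\, .
\]
Dropping the gradient term and using the Cauchy--Schwarz inequality, we find
\be{decay}
\int e^{2\theta d}\,\frac{\Phi^2}{\lam^2}\,d\mathcal V\leqslant\frac{1}{(1-\theta^2)^2}\int e^{2\theta d}\lam^2N^2\cS^2\,d\mathcal V\, .
\ee
In the mean square, the potential inherits any exponential decay of its source at a rate below one $e$-fold per local screening length. The constant does not depend on the curvature or size of the slice.

\section{Screened slicing in strong and weak fields}
\label{Sec4}

Condition \rf{gauge} links the expansion rate to the history of each volume element, so it is not obvious that it can be met. We prove two statements about smooth solutions of the Einstein equations. The first involves no small parameter.

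\medskip
\noindent\textbf{(A)} \textit{Let $\Sigma$ be a compact spacelike hypersurface without boundary on which $\sH\geqslant H_\Lambda$ and $\mu\geqslant0$. Take any $t_0>0$ so small that $\sH<H_\Lambda\coth(H_\Lambda t_0)$ on $\Sigma$. Then $\Sigma$ is the slice $t=t_0$ of a screened slicing defined for a short time.}
\medskip

For the second, we measure lengths in units of $1/H_\Lambda$ and take $0<t_0<t_1\leqslant\infty$. Let the spacetime be given, for $x\in\mathbb R^3$ and $t_0/2<\tau<2t_1$, in the form
\be{old}
ds^2=n^2d\tau^2-g_{\alpha\beta}dx^\alpha dx^\beta\, .
\ee
Hats will mark quantities of the slices $\tau=\mathrm{const}$. We call the field \textit{weak}, with parameters $(\ell,A)$, if
\be{weak}
\frac{a(n-1)}{\ell^2}\, ,\qquad\frac{a^{-2}g_{\alpha\beta}-\delta_{\alpha\beta}}{\ell^2}\, ,\qquad\frac{\hat K_{\alpha\beta}-Hg_{\alpha\beta}}{\ell^2}\, ,\qquad a^3T_{(i)(j)}
\ee
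are bounded by $A$, together with their derivatives up to sixth order with respect to $a\partial_\tau$ and $\ell\partial_\alpha$. Here $a$ and $H$ are taken at time $\tau$, and $T_{(i)(j)}$ is the energy-momentum tensor in the frame $(\partial_\tau,a^{-1}\partial_\alpha)$.

This is a precise form of the usual weak-field counting \cite{GreenWald,Fidler}. Potentials of order $\epsilon=\ell^2$ may vary on all comoving scales down to $\ell$, so the density contrast is limited only by the arbitrary constant $A$. No periodicity or fall-off is required. The powers of $a$ matter only if $t_1=\infty$, and the linear growing mode complies with them.

\medskip
\noindent\textbf{(B)} \textit{Fix the background, $t_0$ and $A$. There are constants $\ell_0$ and $C$, independent of $t_1$, with the following property. If the field is weak with $\ell\leqslant\ell_0$, and $\mu\geqslant0$ for all observers, then the slice $\tau=t_0$ extends to a screened slicing for all $t_0\leqslant t<t_1$. In the coordinates carried along its normals,}
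\be{B}
\begin{gathered}
|\tau-t|+a|\Phi|+|b/a-1|+|\lam/\blam-1|\leqslant C\ell^2\, ,\\
a^2|\sigma|+\left|a^{-2}\gamma_{\alpha\beta}-\delta_{\alpha\beta}\right|\leqslant C\ell^2\ln(1/\ell)\, .
\end{gathered}
\ee

\textit{Reduction to one evolution equation.} In case (A) we use Gaussian coordinates, which have the form \rf{old} with $n=1$ and $\Sigma=\{\tau=t_0\}$. In both cases we seek slices $\tau=t+u(t,x)$ with $u(t_0,x)=0$. With $u_\alpha=\partial_\alpha u$, their metric and lapse are
\be{graph}
\gamma_{\alpha\beta}=g_{\alpha\beta}-n^2u_\alpha u_\beta\, ,\quad N=\frac nw(1+\partial_tu)\, ,\quad w\equiv\sqrt{1-n^2g^{\alpha\beta}u_\alpha u_\beta}\, .
\ee
Given $t$ and a single graph $u$, we compute its $\sH$, $\sigma_{\alpha\beta}$ and $\mu$, and \textit{define} $b$ by $h(t,b)=\sH$. We then solve Eq.~\rf{main}, which is linear in $N$:
\be{lapse}
(-\triangle_\gamma+V)N=\lam^{-2}\, ,\qquad V\equiv\lam^{-2}+\cS=V_0+\frac\kappa2\mu+\sigma^2\, .
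\ee
We write the solution as $N=n(1+Z[t,u])$ and require the graphs to move with this lapse:
\be{flow}
\partial_tu=(1+Z[t,u])\,w-1\, .
\ee

A solution with $N>0$ is a screened slicing. Indeed, along its normals Eqs.~\rf{Ray}, \rf{lapse} and \rf{Euler} give $\partial_t\sH=h_t+Nbhh_b$, while the definition of $b$ gives $\partial_t\sH=h_t+h_b\partial_tb$. Since $h_b>0$, we get $\partial_tb=N\sH b$. Hence $\varpi=\sqrt\gamma/b^3$ does not depend on time.

\textit{Norms.} Let $|\cdot|_\ell$ be the H\"older norm $C^{2,1/2}$ in the variable $x/\ell$, and put
\[
\|u\|\equiv|(1-\triangle)u|_\ell\, ,\qquad L\equiv1+\ln(1/\ell)\, .
\]
Then
\be{norms}
|u|_\ell+|\partial u|_\ell+|\triangle u|_\ell\leqslant C\|u\|\, ,\qquad|\partial^2u|_\ell\leqslant CL\|u\|\, .
\ee
To see this, write $u$ as the convolution of $(1-\triangle)u$ with $e^{-|x|}/(4\pi|x|)$. This kernel and its gradient are integrable, which gives the first bound. For the second, split the kernel smoothly at $|x|=\ell$. The inner part is controlled by the Schauder estimate \cite{GT} in the variable $x/\ell$. The second derivatives of the outer part have absolute integral at most $CL$.

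In case (A) we set $\ell=1$ and define $\triangle$ and the norms by the metric of $\Sigma$. Then \rf{norms} is the ordinary Schauder estimate.

\textit{Estimate of the lapse.} We claim that
\be{ell}
\|Z[t,u]\|\leqslant\frac{C}{a(t)}\left(\ell^2+\|u\|\right)\qquad\text{for }\|u\|\leqslant r\, .
\ee
In case (A), Eq.~\rf{V0} gives $V>0$ on $\Sigma$. So $-\triangle_\gamma+V:C^{4,1/2}\to C^{2,1/2}$ is invertible, and $N>0$ by the maximum principle. These properties persist uniformly for small $r$ and $t-t_0$, which proves \rf{ell}.

In case (B) we take $r=\ell$ and put $z=\ell^2+\|u\|\leqslant2\ell$, so that $L^2z$ is small. Below, $O(\cdot)$ refers to the norm $|\cdot|_\ell$, uniformly in $t$ and $\ell$. Fields are evaluated on the graph, and $a=a(t)$. We have
\[
\frac{a(\tau)}{a}=1+O(z)\, ,\qquad H(\tau)-H(t)=O(a^{-3}z)\, ,\qquad w=1+O(a^{-2}z^2)\, .
\]
With tangent vectors $e_\alpha=\partial_\alpha+u_\alpha\partial_\tau$, the extrinsic curvature of the graph is
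\[
K_{\alpha\beta}=\frac nw\left[\partial_\alpha\partial_\beta u+\left(\Gamma^\tau_{ij}-u_\nu\Gamma^\nu_{ij}\right)e^i_\alpha e^j_\beta\right] .
\]
Here $\Gamma^\tau_{\alpha\beta}=\hat K_{\alpha\beta}/n$, and all other Christoffel symbols of \rf{old} are $O(1)$. Therefore
\be{K}
a^{-2}\gamma_{\alpha\beta}=\delta_{\alpha\beta}+O(z)\, ,\qquad K_{\alpha\beta}-H(t)\gamma_{\alpha\beta}=\partial_\alpha\partial_\beta u+O(z)\, .
\ee
The trace contains no logarithm: $a^2(\sH-H)=\triangle u/3+O(z)=O(z)$. The trace-free part gives $\sigma^2=O(a^{-4}L^2z^2)$. The uniformity property of Section~\ref{Sec2} and $\mu\geqslant0$ now yield
\be{coef}
b/a=1+O(z)\, ,\quad\lam/\blam=1+O(z)\, ,\quad a^2V=O(1)\, ,\quad a^2V\geqslant c_0>0\, .
\ee
The frame components of the old and new normals differ by $O(z)$, so
\be{S}
\cS=\hat{\cS}+O(a^{-3}z)\, ,\qquad\hat{\cS}\equiv\frac\kappa2\left[\hat\mu-\overline\mu(a(\tau))\right] .
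\ee

The source $\hat{\cS}$ is not small, but the old lapse already balances it. Write $\hat{\sH}=H+a^{-2}\vartheta$, where $\vartheta=O(\ell^2)$ and $\partial_\tau\vartheta=O(\ell^2/a)$ by \rf{weak}. Eq.~\rf{Ray} for the old slices, with the background functions taken at $\tau$, gives
\be{bal}
\begin{split}
\triangle_gn-n\hat{\cS}&=\frac{3\partial_\tau\vartheta}{a^2}+(n-1)\left(\frac{6H\vartheta}{a^2}-3\dot H\right)+n\left(\frac{3\vartheta^2}{a^4}+\hat\sigma^2\right)\\
&=O(a^{-3}\ell^2)\, .
\end{split}
\ee
The first and second spatial derivatives of $n$ are $O(1/a)$, and they change by $O(z/a)$ when taken along the graph. The Christoffel symbols of $\gamma$ and $g$ are $O(\ell)$ and differ by $O(z)$, while the inverse metrics differ by $O(a^{-4}z^2)$. Hence $\triangle_\gamma n=\triangle_gn+O(a^{-3}z)$. For $X=N-n$, Eqs.~\rf{lapse}, \rf{S} and \rf{bal} then give
\be{X}
a^2(-\triangle_\gamma+V)X=a^2\left(\triangle_\gamma n-n\cS-\frac{n-1}{\lam^2}\right)=O(z/a)\, .
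\ee

It remains to invert this operator. Suppose first that $(-\triangle+a^2V)X=G$ with $\|X\|$ finite. The maximum principle gives $\sup|X|\leqslant\sup|G|/c_0$, and \rf{norms} gives $|X|_\ell\leqslant\sup|X|+C\ell\|X\|$. Since $(1-\triangle)X=G+(1-a^2V)X$, we obtain
\[
\|X\|\leqslant C|G|_\ell+C\ell\|X\|\, .
\]
For small $\ell$ the last term is absorbed. The same bound holds along the linear interpolation from $1$ to $a^2V$, so the method of continuity \cite{GT} shows that $-\triangle+a^2V$ is invertible. Moreover, $|(a^2\triangle_\gamma-\triangle)X|_\ell\leqslant C(Lz+\ell)\|X\|$, so a Neumann series inverts the operator in Eq.~\rf{X}. Thus $\|X\|\leqslant Cz/a$. Since $Z=X/n$, and $1/n$ is $O(1)$ together with its first two derivatives, \rf{ell} follows. In particular $N>0$.

\textit{Iteration.} Put $\eta=\int_{t_0}^tdt/a$ and $R(t)=\ell^2(e^{C_1\eta}-1)$, with $C_1$ fixed below. We work on a compact time interval where $R\leqslant r$ and \rf{ell} holds. The functions $\tilde u(t)$ that are continuous in $|\cdot|_\ell$ and obey $\|\tilde u(t)\|\leqslant R(t)$ form a complete metric space under $\sup_t|\cdot|_\ell$.

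Given such a $\tilde u$, we freeze $Z=Z[t,\tilde u]$ in Eq.~\rf{flow}. This leaves a Hamilton--Jacobi equation for $u$, solvable by characteristics as long as $\partial u$ stays small and $\partial^2u$ stays bounded. The function $Y=(1-\triangle)u$ satisfies
\be{transport}
\partial_tY+J^\alpha\partial_\alpha Y=(1-\triangle)Z+Q\, ,\qquad J^\alpha=(1+Z)\,n^2g^{\alpha\beta}u_\beta/w\, .
\ee
Because $w-1$ is quadratic in $\partial u$, each term of $Q$ is $a^{-2}$ times a bounded coefficient times at least two factors from among $\partial u$ and $\partial^2u$. For $\|u\|\leqslant r$ this gives
\[
|Q|_\ell\leqslant Ca^{-2}L^2\|u\|^2\leqslant Ca^{-2}\|u\|\, ,\qquad\ell^{-1}|J|_\ell\leqslant Ca^{-2}\, .
\]
In the variable $x/\ell$ the transport velocity is $J/\ell$. Its $C^{2,1/2}$ norm has a bounded time integral, so composition with its flow changes $|\cdot|_\ell$ by at most a fixed factor. Integrating Eq.~\rf{transport} along this flow and using \rf{ell}, we get
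\be{apriori}
\|u(t)\|\leqslant C_0\int_{t_0}^t\left(\ell^2+\|\tilde u\|+\|u\|\right)\frac{dt'}{a}\, .
\ee
With $C_1=4C_0$, Gronwall's inequality gives $\|u(t)\|\leqslant R(t)/2$. So $u$ exists on the whole interval and lies in the same space as $\tilde u$.

The coefficients of Eq.~\rf{lapse} are smooth functions of $t$, $x$, $u$, $\partial u$ and $\partial^2u$. The maximum principle and the Schauder estimate therefore show that $Z$ is continuous in $t$ and that $|Z[t,\tilde u_1]-Z[t,\tilde u_2]|_\ell\leqslant C'|\tilde u_1-\tilde u_2|_\ell$. The difference $u_1-u_2$ obeys a linear transport equation with bounded $C^{2,1/2}$ coefficients and source $(Z_1-Z_2)w_1$. Hence
\[
|u_1-u_2|_\ell(t)\leqslant C''\int_{t_0}^t|\tilde u_1-\tilde u_2|_\ell\,dt'\, .
\]
The constants $C'$ and $C''$ may depend on $\ell$ and on the interval. Whatever their values, a sufficiently high iterate of $\tilde u\mapsto u$ is a contraction. Its unique fixed point solves Eq.~\rf{flow}. It has $u\in C^{4,1/2}$ and $\partial_tu\in C^{3,1/2}$ in space, which suffices for our use of Eq.~\rf{Ray}. This proves (A).

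In case (B), $\eta$ is bounded on $[t_0,\infty)$ because $\Lambda>0$. Thus $R\leqslant C\ell^2\leqslant r$ at all times when $\ell$ is small. The solutions on different intervals agree by uniqueness, and $z\leqslant C\ell^2$. Eqs.~\rf{ell}--\rf{coef} give all the bounds \rf{B} except the one on $\gamma_{\alpha\beta}$ in the new coordinates. That one follows by integrating $\partial_t(b^{-2}\gamma_{\alpha\beta})=2Nb^{-2}\sigma_{\alpha\beta}$ along the normals, since $|\sigma|\leqslant CL\ell^2a^{-2}$ is integrable in time. This proves (B).

\section{Screening length back in the weak field limit}
\label{Sec5}

We now set $\overline\rho_r=0$, as in \cite{Duel}, and write $k_*^2\equiv a^2/\blam^2=3/D$.

Consider first linear perturbations of dust with nonzero wave number. In synchronous coordinates, Eq.~\rf{flow} linearizes to a linear ordinary differential equation for each Fourier mode of $u$, so every perturbation admits a screened slicing. A time-independent displacement sets $\varpi=1$. At this order $\mu=\rho/b^3$ and $\sigma^2=0$. Eq.~\rf{main}, the geodesic equation and mass conservation become
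\be{scheme}
(\triangle-k_*^2)\Phi=\frac{\kappa}{2a}\delta\rho\, ,\qquad\partial_t\left(a^2\dot{\bf r}\right)=-\nabla\Phi\, ,\qquad\partial_t\delta\rho=-\overline\rho\,\nabla\cdot\dot{\bf r}\, ,
\ee
where $\dot{\bf r}$ is the coordinate velocity of the dust. This is the linearized scheme of \cite{Duel}. It now holds for any mixture of growing, decaying, vector and tensor modes.

For the growing mode in the Poisson gauge, $b=a(1-\Phi)$ and
\[
\sH-H=-(\dot\Phi+H\Phi)=-fH\Phi=h_b\,(b-a)\, .
\]
So the Poisson slicing is itself screened when the ansatz of \cite{Hahn,Duel} holds, and our potential then coincides with theirs.

Conversely, every solution of Eqs.~\rf{scheme} comes from a solution of the linearized Einstein equations. Put $\gamma_{\alpha\beta}=a^2[(1-2\varphi)\delta_{\alpha\beta}+2\chi_{\alpha\beta}]$, with $\chi_{\alpha\beta}$ trace-free and without a transverse traceless part. Determine $\varphi$ from Eq.~\rf{gauge}, which reads $\dot\varphi=fH\varphi-H\Phi$. The Hamiltonian and momentum constraints are
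\be{constr}
\partial_\alpha\partial_\beta\chi_{\alpha\beta}=\frac\kappa a\delta\rho-2(\triangle-k_*^2)\varphi\, ,\qquad
\partial_\beta\dot\chi_{\alpha\beta}=-2fH\partial_\alpha\varphi-\frac{\kappa\overline\rho}{a}\dot x^\alpha\, .
\ee
Since $\partial_tk_*^2=-fHk_*^2$, we have $\partial_t[(\triangle-k_*^2)\varphi]=fH\triangle\varphi-\kappa H\delta\rho/(2a)$. The time derivative of the first constraint is therefore the divergence of the second, and both can be solved for $\chi_{\alpha\beta}$. By the Bianchi identities and the last two of Eqs.~\rf{scheme}, the residual of the spatial Einstein equations is trace-free and transverse. It contains only scalar and vector modes, so it vanishes.

Next, allow nonlinear density contrasts. Let the spacetime in (B) be periodic in a box of any size. By uniqueness, the screened slicing is periodic too. Multiplying Eq.~\rf{main} by $\sqrt\gamma/a$, we get
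\be{div}
\partial_\alpha\left(P^{\alpha\beta}\partial_\beta\Phi\right)-M\Phi=\frac{\kappa}{2a}\delta\rho_{\rm act}\, ,\qquad P^{\alpha\beta}=\frac{\sqrt\gamma\,\gamma^{\alpha\beta}}{a}\, ,\quad M=\frac{\sqrt\gamma}{a\lam^2}\, ,
\ee
where $\delta\rho_{\rm act}\equiv2N\sqrt\gamma\,\cS/\kappa$ is the active density fluctuation. Let $\Phi_Y$ be its Yukawa potential with the background screening length:
\be{Yuk}
\Phi_Y({\bf r})=-\frac{\kappa}{8\pi a}\int_{\mathbb R^3}\frac{\delta\rho_{\rm act}({\bf r}')}{|{\bf r}-{\bf r}'|}\exp\left(-\frac{a|{\bf r}-{\bf r}'|}{\blam}\right)d{\bf r}'\, .
\ee
The difference obeys
\[
(\triangle-k_*^2)(\Phi-\Phi_Y)=-\partial_\alpha\left[\left(P^{\alpha\beta}-\delta^{\alpha\beta}\right)\partial_\beta\Phi\right]+\left(M-k_*^2\right)\Phi\, .
\]
We multiply by $\Phi-\Phi_Y$, integrate over the box and apply the Cauchy--Schwarz inequality. In the norm $\|\Phi\|_*^2=\int(|\partial\Phi|^2+k_*^2\Phi^2)\,d{\bf r}$, which controls both the potential and its gradient,
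\be{error}
\begin{split}
\|\Phi-\Phi_Y\|_*&\leqslant\sup\max\left(|P-\mathbf 1|,\,\left|M/k_*^2-1\right|\right)\|\Phi\|_*\\
&\leqslant C\ell^2\ln(1/\ell)\,\|\Phi\|_*\, ,
\end{split}
\ee
where $|P-\mathbf 1|$ is the matrix operator norm. The last step uses \rf{B}. The constant depends neither on time nor on the size of the box.

For a smooth distribution of massive particles with speeds $v$ relative to the normal observers,
\be{act}
\delta\rho_{\rm act}=N\left(\rho\left\langle\frac{1+v^2}{\sqrt{1-v^2}}\right\rangle-\varpi\overline\rho\right)+\frac2\kappa N\sqrt\gamma\,\sigma^2\, ,
\ee
where the brackets denote the local mass-weighted mean. The function $\varpi$ is fixed by the initial slice, and equals $1$ at first order for growing-mode data in the Poisson gauge. For $\varpi=1$, the difference $\delta\rho_{\rm act}-\delta\rho$ consists of terms of the types $\Phi\,\delta\rho$, $\rho v^2$ and $\sigma^2$. None is linear in the velocities, and dropping them turns Eq.~\rf{Yuk} into the solution of \cite{Duel}. In nonlinear regions the first two need not be smaller than the screening term, so they must be kept for the bound \rf{error} to apply.

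\section{Conclusion}
\label{Sec6}

We have shown that the Helmholtz equation \rf{CE} of Canay and Eingorn is the linearization of the exact equation \rf{main}. Their screening length is the background value of $(-3\,\partial h/\partial t)^{-1/2}$, where $h(t,b)$ is the Hubble parameter of the Friedmann model of age $t$ and size $b$. The exact equation needs neither weak fields nor the growing-mode ansatz. It covers radiation and spatial curvature and implies the exponential cutoff \rf{decay}. The slicing in which it holds exists for a short time in strong fields, and for as long as the field stays weak at any fixed density contrast. In the latter case the Yukawa integral obeys the error bound \rf{error}.

Three limits should be kept in mind. First, Eq.~\rf{main} is one of the Einstein equations, and in strong fields the spatial metric and shear must be found from the others. Second, the bounds \rf{weak} are a hypothesis of statement (B), and we have not proved that the evolution preserves them. Third, the potential depends on the slicing, as noted in \cite{Hahn}, and here also on the initial slice. The cutoff therefore does not by itself limit the size of physical structures: each curved model \rf{Fr} has $\Phi=0$, while its density contrast relative to the flat model grows everywhere.

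\end{document}
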